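\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\pc}{\phi_{\rm cr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\title{On the threshold between collapse and acceleration\\ for the spatially homogeneous and isotropic\\ Einstein-Vlasov-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the future behavior of all spatially homogeneous and isotropic solutions of the Einstein-Vlasov-Fokker-Planck system with finite particle number and energy, for every sign of the spatial curvature. A solution either collapses in finite time, expands asymptotically linearly, or approaches de Sitter expansion with a J\"uttner distribution of momenta. We find the exact asymptotics in each case. For an initially expanding universe with given matter distribution and scale factor, the alternatives are separated by a single critical value of the initial scalar field. We locate this value by explicit inequalities, and prove that near it the lifespan and the residual cosmological constant obey power laws with explicit exponents.
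\end{abstract}

\section{Introduction}
This paper determines the future evolution of the spatially homogeneous and isotropic solutions of the Einstein-Vlasov-Fokker-Planck system. The system was proposed in~\cite{C} as a model for a self-gravitating gas subject to velocity diffusion. The energy gained by the particles is drawn from a scalar field $\phi$, which replaces the cosmological constant and decreases in time. The basic question is whether this field is exhausted, or whether a positive remainder survives and accelerates the expansion.

The Newtonian counterpart of the model, the Vlasov-Poisson-Fokker-Planck system, has global smooth solutions~\cite{Bou}. Calogero and Pankavich~\cite{CP} showed that both global existence and collapse occur in the relativistic case. For curvature parameter $k=0,-1$ and initially expanding data, they proved that global existence, perpetual expansion and non-negativity of $\phi$ are equivalent. For $k=1$ they obtained only partial implications. Their sufficient conditions for global existence and for blow-up leave a range of data undecided. They also bounded the scale factor $a(t)$. For $k=0,-1$ it grows exponentially if $\phi$ has a positive limit, and lies between multiples of $t^{1/2}$ and $\exp(Ct^{3/4})$ if $\phi\to0$. Near a singularity at time $T$ it lies between multiples of $T-t$ and $(T-t)^{1/2}$. Whether solutions with $\phi\to0$ exist is not decided there.

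More is known when the gas is replaced by a fluid with a linear equation of state. The problem then reduces to a planar dynamical system, whose phase portrait was determined by Alho, Calogero, Machado Ramos and Soares~\cite{ACMS}. It contains a saddle which represents a linearly expanding solution, see also~\cite{CV}. On the kinetic side, Haba found time-dependent J\"uttner solutions for massless particles~\cite{H1}, and discussed the J\"uttner equilibrium on de Sitter space as a late-time limit~\cite{H2}. The underlying diffusion process on a prescribed Robertson-Walker background was studied by Angst~\cite{An}.

For massive particles the moment equations do not close. We nevertheless obtain a complete classification, for $k=0,\pm1$ and without smallness or regularity assumptions. The equivalence of~\cite{CP} holds also for $k=1$ (Theorem~\ref{char}). For expanding data with given $F_0$ and $a_0$, a single value $\pc$ of the initial field separates collapse from de Sitter expansion (Theorem~\ref{threshold}). At the threshold $a(t)\sim ct$, where $c$ solves an explicit cubic (Theorem~\ref{global}), and at every singularity $a(t)\sim b(T-t)^{1/2}$ (Theorem~\ref{crunch}). As $\phi_0\to\pc$ from below and from above, respectively,
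\[
\Tm\sim C_-(\pc-\phi_0)^{-1/\nu},\qquad \lim_{t\to\infty}\phi(t)\sim C_+(\phi_0-\pc)^{2/\nu},\qquad \nu=\sqrt{6+2k/c^2}
\]
(Theorem~\ref{scaling}). We also find the best possible condition for global existence in terms of $a_0,H_0,\phi_0$ and the product $\sigma N$ of the diffusion constant and the particle number (Theorem~\ref{explicit}).

The proofs have two main ingredients. The first is an explicit function which vanishes on the stable manifold of the saddle of~\cite{ACMS} for a radiation fluid, and whose evolution along kinetic solutions can be controlled. The second is a comparison principle for the coupled system, with the scale factor as time. It rests on the preservation of subharmonicity by the backward Fokker-Planck equation, in the spirit of the mean comparison of diffusions~\cite{Ha}. That an unstable eigenvalue determines a critical exponent is an idea familiar from critical gravitational collapse~\cite{KHA}.

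Section~\ref{model} sets up the equations. Section~\ref{cauchy} treats the Cauchy problem and the threshold. Section~\ref{asy} contains the asymptotic results, and ends with a necessary and sufficient condition for a transition from decelerated to accelerated expansion.

\section{Formulation of the model}\label{model}
Consider a Robertson-Walker metric with scale factor $a(t)$ and curvature parameter $k\in\{-1,0,1\}$. The particle mass, the speed of light and $8\pi$ times the gravitational constant are set to one, and $\sigma>0$ is the diffusion constant. The system derived in~\cite[Section 2]{CP} is
\begin{subequations}\label{EVFP}
\begin{align}
&\partial_tF=\sigma a\,\nabla_v\cdot\Big(\frac{a^2\,\mathrm{Id}+v\otimes v}{\sqrt{a^2+|v|^2}}\nabla_vF\Big),\label{FP}\\
&\dot a=Ha,\qquad \dot H=-\frac{\rho+\cP}{2}+\frac k{a^2},\qquad \dot\phi=-\frac{3\mu}{a^3},\label{ODE}\\
&H^2=\frac{\rho+\phi}{3}-\frac k{a^2}.\label{constraint}
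\end{align}
\end{subequations}
Here $N=\int F\,dv$ is the conserved particle number, $\mu:=\sigma N$, and
\[
\rho=\frac1{a^4}\int_{\R^3}F\sqrt{a^2+|v|^2}\,dv,\qquad \cP=\frac1{3a^4}\int_{\R^3}\frac{F|v|^2}{\sqrt{a^2+|v|^2}}\,dv.
\]

\begin{Definition}
Initial data consist of a non-zero, non-negative, rotation invariant measure $F_0$ on $\R^3$ with $\int(1+|v|)\,dF_0<\infty$, and of numbers $a_0>0$ and $H_0,\phi_0\in\R$ satisfying~\eqref{constraint}. A solution on $[0,T)$ consists of $C^1$ functions $a>0,H,\phi$ and a weakly continuous family $F(t)$ of such measures, with locally bounded first moment, which attain the data and satisfy~\eqref{EVFP}. Equation~\eqref{FP} is understood in the sense of distributions.
\end{Definition}

This class contains the regular solutions of~\cite{CP}, for which $F_0\in H^1$ and $H_0,\phi_0>0$.

Let $f(t)$ be the image of $F(t)/N$ under $v\mapsto p=v/a(t)$. It is a probability measure, and we write $\av{\cdot}_t$ or $\av{\cdot}$ for averages with respect to it. Put
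\[
\gamma=\sqrt{1+|p|^2},\qquad w=\gamma-\gamma^{-1},\qquad D=\frac{\mathrm{Id}+p\otimes p}{\gamma}.
\]
Then~\eqref{FP} becomes
\begin{equation}\label{forward}
\partial_tf=L_t^*f,\qquad L_t=\sigma A-H(t)\,p\cdot\nabla,\qquad A=\nabla\cdot(D\nabla).
\end{equation}
A smooth radial function of $p$ is a smooth function of $\gamma\in[1,\infty)$. Since $D\nabla\gamma=p$, on such functions
\[
A\psi=3\psi'+w\psi'',\qquad p\cdot\nabla\psi=w\psi',
\]
with primes denoting $\partial_\gamma$. With $E=\av{\gamma}\ge1$ and $I=\av{\gamma^{-1}}\in(0,1]$ we have
\[
\rho=\frac{NE}{a^3},\qquad 3\cP=\frac{N(E-I)}{a^3},\qquad \Theta:=\rho-3\cP=\frac{NI}{a^3}.
\]
We shall use two forms of the equation for $\ddot a$:
\begin{align}
&\dot H+H^2=\frac{\ddot a}{a}=-\frac q6,\qquad q:=\rho+3\cP-2\phi,\label{q}\\
&a\ddot a=\tfrac23a^2\phi-(\dot a^2+k)+\tfrac16a^2\Theta.\label{acc}
\end{align}
The deceleration parameter is $Q=-a\ddot a/\dot a^2$. Finally, $c$ denotes the unique positive root of $c^3+kc=\mu$, and
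\[
\nu:=\sqrt{4+2\mu/c^3}=\sqrt{6+2k/c^2}>2.
\]

\section{Existence of solutions}\label{cauchy}
We first consider~\eqref{forward} for a given continuous function $H=\dot a/a$. As in~\cite{ACP}, we use the associated stochastic equation
\[
dp_t=\Big(\frac{3\sigma}{\gamma}-H\Big)p_t\,dt+\sqrt{\frac{2\sigma}{\gamma}}\Big(\mathrm{Id}+\frac{p_t\otimes p_t}{1+\gamma}\Big)dW_t ,
\]
whose generator is $L_t$. All $p$-derivatives of positive order of its coefficients are bounded, locally uniformly in time. The following facts are therefore standard, see~\cite[Chapter 5]{Fr} and~\cite{Ku}. The law of $p_t$ solves~\eqref{forward} and has locally bounded first moment. If $\chi$ is smooth and its derivatives of positive order are bounded, then $\psi(s,p)=\mathbb E[\chi(p_t)\mid p_s=p]$ has the same properties, uniformly for $s\in[0,t]$, and
\[
\cL\psi:=\partial_s\psi+L_s\psi=0,\qquad\psi(t)=\chi .
\]
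We call $\psi$ the \emph{backward solution} with final value $\chi$. It is radial if $\chi$ is.

Cutting off at $|p|\sim R$ and letting $R\to\infty$ shows that any weak solution with locally bounded first moment satisfies
\begin{equation}\label{dual}
\av{u(t)}_t-\av{u(s)}_s=\int_s^t\av{\cL u(s')}_{s'}\,ds'
\end{equation}
for test functions with $\nabla u,\nabla^2u$ bounded and $|\partial_su|\le C\gamma$. Taking $u=\psi$ gives uniqueness for~\eqref{forward}.

\begin{Proposition}\label{moments}
The solution of~\eqref{forward} satisfies
\begin{equation}\label{EI}
\dot E=3\sigma-H(E-I),\qquad \dot I=-\sigma\av{\gamma^{-2}+2\gamma^{-4}}+H\av{\gamma^{-1}-\gamma^{-3}}.
\end{equation}
Wherever $H\ge0$,
\begin{equation}\label{negmom}
\frac d{dt}\Big(a\av{\gamma^{-\alpha}}^{-1/\alpha}\Big)\ge(2-\alpha)\sigma a\qquad(1\le\alpha<2),
\end{equation}
and in particular $\dot\Theta<0$.
\end{Proposition}
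\begin{proof}
For~\eqref{EI}, take $u=\gamma$ and $u=\gamma^{-1}$ in~\eqref{dual}. If $H\ge0$, then
\[
L_t\gamma^{-\alpha}\le-\sigma\alpha(2-\alpha)\gamma^{-\alpha-1}+\alpha H\gamma^{-\alpha}.
\]
Together with Jensen's inequality $\av{\gamma^{-\alpha-1}}\ge\av{\gamma^{-\alpha}}^{1+1/\alpha}$, this gives~\eqref{negmom}. The case $\alpha=1$ says that $a/I=N/(a^2\Theta)$ has positive derivative.
\end{proof}

\begin{Lemma}\label{back}
Let $\psi$ be the backward solution with radial final value $\chi$ at time $t$, and let $s<t$.
\begin{itemize}
\item[(i)] If $|\chi'|\le1$, then $|\psi'(s)|\le\exp(2\int_s^t|H|)$.
\item[(ii)] If $H\ge0$ and $\chi=-1/\gamma$, then $0\le A\psi(s)\le3/\gamma$.
\item[(iii)] If $H\ge0$ and $|\chi|\le1$, then
\[
|\psi(s,\gamma)-\psi(s,1)|^2\le\frac{2\gamma\,a(s)}{\sigma\int_s^ta}.
\]
\end{itemize}
\end{Lemma}
\begin{proof}
We use the following maximum principle on $[0,t]\times[1,\infty)$. Suppose that $u$ has polynomial growth, $u(t)\ge0$, and
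\[
\partial_su+\sigma wu''+b_1u'+b_0u\le0,\qquad b_1\le C\gamma,\quad b_1(s,1)\ge0,\quad b_0\le C.
\]
Then $u\ge0$. Indeed, for $n$ and then $C'$ large, $\tilde u=u+\epsilon e^{C'(t-s)}\gamma^n$ satisfies the strict inequality and is positive for large $\gamma$ and for $s=t$. At a zero of $\tilde u$ with largest $s$, every term on the left would be non-negative. This includes the case $\gamma=1$, since $w(1)=0$. Hence $\tilde u>0$, and we let $\epsilon\to0$.

Note that $w'=1+\gamma^{-2}$ and $w''=-2\gamma^{-3}$. The function $h=\psi'$ solves
\begin{equation}\label{h}
\cL h+\sigma w'h'-Hw'h=0.
\end{equation}
Since $\exp(2\int_s^t|H|)$ is a supersolution, (i) follows.

For (ii), we have
\[
(\cL-Hw')\gamma^{-1}=-\sigma(\gamma^{-2}+2\gamma^{-4})-2H\gamma^{-3}.
\]
Thus $\gamma^{-1}$ is a supersolution of~\eqref{h}, and $h(t)=\gamma^{-2}$ gives $0\le h\le\gamma^{-1}$. Let $g=A\psi$. The identity $A(wh)=wg'+w'g+ww''h$ yields
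\[
(\cL-Hw')g=-2H\gamma^{-3}wh,\qquad g(t)=\gamma^{-2}+2\gamma^{-4}.
\]
As $0\le wh\le1$, the maximum principle applies to $g$ and to $3\gamma^{-1}-g$.

For (iii) we use Bernstein's method. By~\eqref{h}, the function $\Gamma=wh^2$ satisfies
\[
\cL\Gamma=Hw'\Gamma+2\sigma\big(wh'+\tfrac12w'h\big)^2+\sigma\big(3w'-\tfrac12w'^2+ww''\big)h^2\ge H\Gamma,
\]
because $1\le w'\le2$ and $ww''\ge-2$. Also $\cL\psi^2=2\sigma\Gamma$. The weight $\Lambda(s)=2\sigma a(s)^{-1}\int_s^ta$ solves $\dot\Lambda+H\Lambda+2\sigma=0$ and vanishes at $s=t$. Hence $\cL(\psi^2+\Lambda\Gamma)\ge0$, and so $\Lambda\Gamma\le1$. Integrating $|\psi'|\le(\Lambda w)^{-1/2}$ and using $w\ge\gamma-1$ proves (iii).
\end{proof}

\begin{Proposition}\label{local}
All initial data launch a unique maximal solution, defined on an interval $[0,\Tm)$. For fixed $F_0$ and $a_0$, the functions $a,H,\phi$ depend continuously on $H_0$ on compact subintervals. If $\Tm<\infty$, then $\inf a=0$.
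\end{Proposition}
\begin{proof}
Let $f_1,f_2$ solve~\eqref{forward} with the same initial value and with coefficients $H_1,H_2$. Let $\psi_1$ be a radial backward solution for $H_1$. By~\eqref{dual},
\[
\int\chi\,d(f_2-f_1)(t)=\int_0^t(H_1-H_2)(s)\int w\psi_1'(s)\,df_2(s)\,ds.
\]
By Lemma~\ref{back}(i) and~\eqref{EI}, it follows that $|E_1-E_2|+|I_1-I_2|\le C\int_0^t|H_1-H_2|$. Thus the map
\[
H\mapsto H_0+\int_0^t\Big(\frac k{a^2}-\frac{\rho+\cP}2\Big)ds
\]
is a contraction of the set of continuous functions with $|H-H_0|\le1$ on a short interval. The length of the interval depends only on bounds for $a_0^{\pm1}$, $|H_0|$ and $E(0)$. We define $\phi$ by~\eqref{ODE}. Then~\eqref{EI} gives $\dot\rho+\dot\phi=-3H(\rho+\cP)$, so the constraint is preserved. Uniqueness and continuous dependence follow from the same estimate and Gr\"onwall's lemma.

Suppose that $\Tm<\infty$ and $\inf a>0$. Then $\phi$ is bounded, and $\dot H\le a^{-2}$ bounds $H$ and $a$ from above. The negative part of $H$ is integrable, since $\int_0^tH=\log(a/a_0)$ is bounded below. Now~\eqref{EI} bounds $E$, and~\eqref{constraint} bounds $|H|$. The solution can therefore be continued, a contradiction.
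\end{proof}

The regular solutions of~\cite{CP} obey the same continuation criterion~\cite[Lemma 3.4]{CP}. Hence they coincide with ours and have the same lifespan.

\subsection{The maximal time of existence}
The next lemma shows that a decelerated contraction is irreversible, whatever the curvature.

\begin{Lemma}\label{collapse}
If $H(t_0)\le0$ and $q(t_0)\ge0$, then $H<0$ and $q>0$ on $(t_0,\Tm)$, and $\Tm\le t+|H(t)|^{-1}$ for all $t$ in this interval. Moreover, if $\phi(t_0)\le0$ for some $t_0$, then $\Tm<\infty$.
\end{Lemma}
\begin{proof}
We have $q=N(2E-I)a^{-3}-2\phi$. Wherever $H\le0$, equations~\eqref{EI} give $\dot E>0$ and $\dot I<0$, so that $\dot q>0$. Thus $q>0$ immediately after $t_0$. As long as $q>0$, we have $\ddot a<0$, hence $H<0$, hence $\dot q>0$. These signs therefore persist. The bound on $\Tm$ holds because the concave function $a$ lies below its tangents.

Next suppose that $\phi(t_0)\le0$ and $\Tm=\infty$. For $t\ge t_0+1$ we have $q\ge-2\phi(t_0+1)>0$. By~\eqref{q}, $H$ eventually becomes negative, and the first part gives a contradiction.
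\end{proof}

\begin{Theorem}\label{char}
Let $k\in\{-1,0,1\}$ and $H_0>0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\lim_{t\to\Tm^-}\phi(t)\ge0$;
\item[(b)] $H(t)>0$ for all $t\in[0,\Tm)$;
\item[(c)] $\Tm=\infty$.
\end{itemize}
The equivalence of (a) and (c) holds for all $H_0\in\R$. Every global solution has $H>0$ for large $t$, and $a\to\infty$. If $\Tm<\infty$, then $H<0$ and $q>0$ near $\Tm$, and $a\to0$, $\phi\to-\infty$.
\end{Theorem}
\begin{proof}
Lemma~\ref{collapse} shows that (c) implies (a). Conversely, let $\Tm<\infty$, so that $\inf a=0$. At the first time at which $a$ reaches a sufficiently small level, $H\le0$ and $q\ge Na^{-3}-2\phi_0>0$. From then on $H<0$ and $q>0$, and $a$ decreases to zero. By~\eqref{EI},
\begin{equation}\label{aE}
\frac d{dt}(aE)=3\sigma a+\dot aI,
\end{equation}
so $aE$ is bounded and $\rho\le Ca^{-4}$. The constraint and $\phi\le\phi_0$ give $|a\dot a|\le C$. Hence $a^2\le C(\Tm-t)$, so $\int a^{-3}$ diverges and $\phi\to-\infty$. Thus (a) implies (c).

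Proposition~\ref{local} shows that (b) implies (c). Now consider a global solution. At any zero of $H$ we must have $q<0$, by Lemma~\ref{collapse}, and so $\dot H>0$. Therefore $H$ has at most one zero, and none if $H_0>0$. This proves (b). Finally, $\int_0^\infty a^{-3}<\infty$ by (a). The eventually monotone function $a$ thus tends to infinity, and $H>0$ for large $t$.
\end{proof}

For a global solution we put $\phi_\infty=\lim_{t\to\infty}\phi(t)$. We call a solution \emph{collapsing} if $\Tm<\infty$, \emph{critical} if $\Tm=\infty$ and $\phi_\infty=0$, and \emph{of de Sitter type} if $\Tm=\infty$ and $\phi_\infty>0$. By Theorem~\ref{char} there are no other cases. If $k\le0$ and $H_0\le0$, the solution is collapsing, because $H$ cannot vanish while $\phi>0$.

\subsection{The threshold between global existence and blow-up}
For $x\in\R$ define
\[
S(x)=\sqrt{(x+c)^2+2\mu/c},\qquad G(x)=(x-c)S(x),\qquad Y(x)=\tfrac32\big(x^2+k-G(x)\big).
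\]
Using $c^3+kc=\mu$ and $S(x)>x+c$, we find
\begin{equation}\label{G}
G\,\frac{dG}{dx}=2(x^3+kx-\mu),\qquad \kappa(x):=\frac{dG}{dx}-2x=\frac{(S-x)^2-c^2}{S}>0.
\end{equation}
Thus $dY/dx=-\frac32\kappa<0$. The first identity shows that $(x^2+k)^2-G^2-4\mu x$ is constant, so $Y(x)\sim3\mu/x$ as $x\to\infty$. In particular $Y>0$.

\begin{Theorem}\label{explicit}
Let $k\in\{-1,0,1\}$ and $\Phi=a_0^{-2}Y(a_0H_0)$.
\begin{itemize}
\item[(i)] If $\phi_0\ge\Phi$, the solution is of de Sitter type and $\phi_\infty>\phi_0-\Phi$.
\item[(ii)] If $H_0>0$ and $\phi_0\le\Phi-\frac14(\rho_0-3\cP_0)$, the solution is collapsing.
\item[(iii)] Let $a_0,H_0,\mu>0$ and $\phi_0<\Phi$ be given, with $\rho_0:=3H_0^2+3ka_0^{-2}-\phi_0>0$. Then there are $\sigma>0$ and $F_0\in C_c^\infty$, with $\sigma N=\mu$ and energy density $\rho_0$, for which the solution is collapsing.
\end{itemize}
\end{Theorem}
\begin{proof}
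Set
\[
\Delta=\phi-a^{-2}Y(\dot a),\qquad B=\Delta+\tfrac14\Theta .
\]
We claim that
\begin{equation}\label{key}
a\ddot a=-G(\dot a)+\tfrac23a^2B,\qquad a\dot\Delta=\kappa(\dot a)B .
\end{equation}
The first equation is~\eqref{acc}. Using it, with $x=\dot a$, we get
\[
a^3\dot\Delta=-3\mu+2xY+\tfrac32\kappa\,a\ddot a=\big(-3\mu+2xY-\tfrac32\kappa G\big)+\kappa a^2B,
\]
and the bracket vanishes by~\eqref{G}.

If $\Delta(0)\ge0$, then $\Delta$ is strictly increasing, by~\eqref{key} and $\Theta>0$. Since $\phi>\Delta$, Theorem~\ref{char} gives (i).

In case (ii) we have $B(0)\le0$. Suppose that the solution is global. Then $H>0$, so $\dot\Theta<0$ and $\dot B<\kappa B/a$. Hence $B\le0$ for all times, and $\Delta$ is non-increasing. It follows that
\[
\phi\le\Delta(0)+Y(0)a^{-2}\to\Delta(0)<0,
\]
which contradicts Theorem~\ref{char}.

For (iii), choose $N>0$ with $Na_0^{-3}<\min\{\rho_0,4(\Phi-\phi_0)\}$, and put $\sigma=\mu/N$. By dilating a radial bump function of mass $N$, we can give $E(0)$ any value in $(1,\infty)$, in particular $\rho_0a_0^3/N$. Since $\Theta(0)\le Na_0^{-3}$, part (ii) applies.
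\end{proof}

By (iii), condition (i) contains every sufficient condition for global existence of expanding solutions that involves only $k,a_0,H_0,\phi_0$ and $\sigma N$. Examples are those of~\cite[Theorems 3.7 and 3.9]{CP}. Condition (ii) is most effective for hot matter, and we do not claim that it contains the blow-up conditions of~\cite{CP}.

To treat the data between (i) and (ii), we compare solutions at equal values of the scale factor. Let $H_0>0$. On the \emph{expansion phase}, that is, the maximal initial interval on which $H>0$, we use the time $\tau=\log(a/a_0)$ and the variables
\[
x=\dot a,\qquad X=x^2,\qquad y=a^2\phi,\qquad \varepsilon=a^2\Theta=NI/a .
\]
By~\eqref{acc} and~\eqref{ODE},
\begin{equation}\label{Xy}
\frac{dX}{d\tau}=-2(X+k)+\frac43y+\frac\varepsilon3,\qquad \frac{dy}{d\tau}=2y-\frac{3\mu}{\sqrt X}.
\end{equation}
For a global solution $\tau$ ranges over $[0,\infty)$. For a collapsing solution the expansion phase ends at a finite $\tau$, at which $X=0$.

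\begin{Lemma}\label{comparison}
Consider two solutions with the same $F_0,a_0$ and with $H_1(0),H_2(0)>0$, and let $\delta=\phi_2(0)-\phi_1(0)\ne0$. On the common range of $\tau$, the differences $\xi=X_2-X_1$ and $\eta=y_2-y_1$ satisfy $\eta(0)=3\xi(0)=a_0^2\delta$ and
\begin{equation}\label{diff}
\frac{d\xi}{d\tau}=-2\xi+\frac43\eta+\frac19\int_0^\tau e^{s-\tau}M(\tau,s)\beta(s)\xi(s)\,ds,\qquad \frac{d\eta}{d\tau}=2\eta+\beta\xi,
\end{equation}
where
\[
\beta=\frac{3\mu}{x_1x_2(x_1+x_2)},\qquad 0\le M(\tau,s)\le3I_2(s).
\]
Both $\xi$ and $\eta$ have the sign of $\delta$. If $\delta>0$ and the first solution is global, then so is the second, and $\phi_{2,\infty}\ge\phi_{1,\infty}+\delta$.
\end{Lemma}
\begin{proof}
In the time $\tau$, the generator of the $j$-th Fokker-Planck equation is $(\sigma/H_j)A-p\cdot\nabla$. Let $\psi_1(s)$ be the backward solution of the first equation with final value $-1/\gamma$ at time $\tau$. Applying~\eqref{dual} to $f_1$ and to $f_2$ gives
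\begin{equation}\label{M}
I_1(\tau)-I_2(\tau)=\int_0^\tau\sigma\Big(\frac1{H_2}-\frac1{H_1}\Big)(s)\,M(\tau,s)\,ds,\qquad M(\tau,s)=\int A\psi_1(s)\,df_2(s).
\end{equation}
The bounds on $M$ follow from Lemma~\ref{back}(ii). Since $H_j=x_j/a$ and $3\mu(x_1^{-1}-x_2^{-1})=\beta\xi$, equations~\eqref{Xy} and~\eqref{M} give~\eqref{diff}. The initial values come from the constraint.

As long as $\xi/\delta>0$, system~\eqref{diff} shows that $e^{-2\tau}\eta/\delta$ increases, and then that $e^{2\tau}\xi/\delta$ increases. The signs therefore persist. If $\delta>0$ and the first solution is global, then $X_2>X_1$ cannot vanish at a finite $\tau$, so the second solution is global. Finally, $\phi_2-\phi_1=a_0^{-2}e^{-2\tau}\eta\ge\delta$.
\end{proof}

Fix $k,\sigma,F_0$ and $a_0$. By the constraint, the data with $H_0>0$ are parametrized by
\[
\phi_0\in(\phi_{\min},\infty),\qquad\phi_{\min}=3ka_0^{-2}-\rho_0 .
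\]

\begin{Theorem}\label{threshold}
There is a number $\pc\in[\phi_{\min},\infty)$ such that, for $\phi_0>\phi_{\min}$ and $H_0>0$, the solution is
\begin{itemize}
\item[(i)] collapsing if $\phi_0<\pc$;
\item[(ii)] critical if $\phi_0=\pc$;
\item[(iii)] of de Sitter type if $\phi_0>\pc$.
\end{itemize}
If $\phi_{\min}<0$, and in particular if $k=0,-1$, then $\pc>0$ and all three cases occur.
\end{Theorem}
\begin{proof}
A solution is collapsing if and only if $\phi(t)<0$ at some time. It is of de Sitter type if and only if $\Delta(t)>0$ at some time. Here sufficiency is Theorem~\ref{explicit}(i), and necessity follows from $\Delta\ge\phi_\infty-Y(0)a^{-2}$ for large $t$. By continuous dependence, both conditions define open sets of values $\phi_0$. The second set is non-empty, because $\Delta(0)\to\infty$ as $\phi_0\to\infty$.

Let $\pc$ be the infimum of the values $\phi_0$ giving a global solution. Then (i) holds by definition, and (iii) follows from Lemma~\ref{comparison}. If $\pc>\phi_{\min}$, then $\pc$ lies in neither open set, which proves (ii). The last claim holds because all data with $\phi_0\le0$ are collapsing.
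\end{proof}

For $k=1$ the case $\pc=\phi_{\min}$ does occur, for instance when $3-\rho_0a_0^2\ge Y(0)$. Initially contracting closed universes are covered by Theorem~\ref{char} and by Theorems~\ref{global} and~\ref{crunch} below, but we do not assert a single threshold for them.

\section{Asymptotics of solutions}\label{asy}
We treat first the global solutions, then the collapsing ones, and then solutions close to the threshold. Let $J_\theta$ be the J\"uttner probability density, proportional to $e^{-\gamma/\theta}$. We write $\|\cdot\|$ for the total variation norm, which is the $L^1$ norm on densities.

\begin{Theorem}\label{global}
Let $k\in\{-1,0,1\}$ and $\Tm=\infty$. The following holds as $t\to\infty$.
\begin{itemize}
\item[(i)] If $\phi_\infty>0$, put $H_\infty=\sqrt{\phi_\infty/3}$ and $\theta_\infty=\sigma/H_\infty$. Then, for some $a_\infty>0$,
\begin{gather*}
a\sim a_\infty e^{H_\infty t},\qquad H=H_\infty+O(a^{-2}),\qquad \phi-\phi_\infty\sim\frac{\mu}{H_\infty a^3},\\
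\|f(t)-J_{\theta_\infty}\|\to0,\qquad a^3\rho\to N\int\gamma J_{\theta_\infty}\,dp,\qquad a^3\cP\to N\theta_\infty .
\end{gather*}
\item[(ii)] If $\phi_\infty=0$, then
\begin{gather*}
\dot a=c\Big(1+\frac{1+o(1)}{3\sigma^2t^2}\Big),\qquad Q\sim\frac{2}{3\sigma^2t^2},\qquad \phi\sim\rho\sim3\cP\sim\frac{3\mu}{2c^3t^2},\\
\|f(t)-J_{\sigma t/2}\|\to0.
\end{gather*}
\end{itemize}
\end{Theorem}
\begin{proof}
After a translation of time we may assume that $H>0$ on $[0,\infty)$.

\emph{Step 1: the scale factor when $\phi_\infty>0$.} Since $a\to\infty$, the constraint gives $\liminf H\ge H_\infty$. Hence $E$ is bounded, by~\eqref{EI}, and $\phi-\phi_\infty=3\mu\int_t^\infty a^{-3}=O(a^{-3})$. The constraint now gives $H=H_\infty+O(a^{-2})$. The error is integrable, and the asymptotics of $a$ and $\phi$ follow.

\emph{Step 2: the scale factor when $\phi_\infty=0$.} Theorem~\ref{explicit}, applied at each time, shows that
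\begin{equation}\label{trapped}
\Delta<0<B<\Theta/4.
\end{equation}
By~\eqref{key}, $dX/d\tau=-2G(x)+\frac43a^2B$. The function $G(x)$ has the sign of $X-c^2$, and $|G(x)|\ge|X-c^2|$ for $x>0$. Hence, almost everywhere,
\[
\frac d{d\tau}|X-c^2|\le-2|X-c^2|+\frac{N}{3a_0}e^{-\tau}.
\]
It follows that
\begin{equation}\label{critlim}
X=c^2+O(e^{-\tau}),\qquad y=Y(x)+a^2\Delta\to Y(c)=\frac{3\mu}{2c}.
\end{equation}
Thus $a\sim ct$. The asymptotics of $\phi,\rho,\cP$ follow from~\eqref{critlim}, the constraint and $\Theta=O(a^{-3})$.

\emph{Step 3: the distribution.} Let $\theta(t)=(a_0+\sigma\int_0^ta)/a(t)$, so that $\dot\theta=\sigma-H\theta$. This is the temperature of the massless solutions of~\cite{H1}. In case (i), $\theta-\theta_\infty$ and $\dot\theta$ are $O(1/a)$. In case (ii), $\theta\sim\sigma t/2$ and $\dot\theta\to\sigma/2$. In both cases $|\dot\theta|/\theta^2$ is integrable.

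Put $J=J_{\theta(t)}$. We have
\[
HpJ+\sigma D\nabla J=-\frac{\dot\theta}{\theta}\,pJ,\qquad \nabla\cdot(pJ)=\Big(3-\frac w\theta\Big)J,
\]
and in particular $\int wJ\,dp=3\theta$. Therefore
\[
\partial_tJ-L_t^*J=\frac{\dot\theta}{\theta^2}\Big(\gamma^{-1}-\int\gamma^{-1}J\,dp\Big)J,
\]
whose norm is at most $|\dot\theta|/\theta^2$. We test $f-J$ with the backward solutions whose final values $\chi\in C_c^\infty$ are radial and satisfy $|\chi|\le1$. Since $f(s)-J(s)$ has zero mass, Lemma~\ref{back}(iii) gives
\[
\|f(t)-J(t)\|\le\Big(\frac{2a(s)}{\sigma\int_s^ta}\Big)^{1/2}\int\sqrt\gamma\,d(f+J)(s)+\int_s^\infty\frac{|\dot\theta|}{\theta^2}.
\]
Letting $t\to\infty$ and then $s\to\infty$, we obtain $\|f(t)-J(t)\|\to0$.

In case (i) it follows that $f\to J_{\theta_\infty}$ and $I\to I_\infty=\int\gamma^{-1}J_{\theta_\infty}dp$. Then~\eqref{EI} gives $E\to3\theta_\infty+I_\infty=\int\gamma J_{\theta_\infty}dp$, which completes (i).

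In case (ii), $\theta^3J_\theta(\theta p)\to e^{-|p|}/(8\pi)$ in $L^1$ as $\theta\to\infty$. So we may replace $\theta(t)$ by $\sigma t/2$, and the law of $\gamma/\theta$ under $f(t)$ converges to $\frac12z^2e^{-z}dz$. By~\eqref{negmom} with $\alpha=3/2$, the averages $\av{(\theta/\gamma)^{3/2}}$ are bounded. Thus $\theta/\gamma$ is uniformly integrable and $\theta I\to1/2$. Consequently
\begin{equation}\label{epsas}
\varepsilon\sim\frac{N}{\sigma ct^2}\sim\frac{Nc}{\sigma a^2}.
\end{equation}

\emph{Step 4: the second order term in (ii).} By~\eqref{key},
\[
\frac{d\Delta}{d\tau}=\frac{\kappa(x)}x\Big(\Delta+\frac\Theta4\Big),\qquad \frac{d(x-c)}{d\tau}=-\frac{S(x)}x(x-c)+\frac{2a^2B}{3x}.
\]
Here $S(x)/x\to\nu$ and $\kappa(x)/x\to\nu-2>0$. By~\eqref{epsas}, both $e^{4\tau}\Theta$ and $e^{2\tau}\varepsilon$ have positive limits. Since $\Delta$ is bounded, we may integrate the first equation from $\tau=\infty$. This gives
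\[
\frac\Delta\Theta\to-\frac{\nu-2}{4(\nu+2)},\qquad\text{so that}\qquad a^2B\sim\frac{\varepsilon}{\nu+2}.
\]
As $\nu>2$, the second equation now gives
\[
x-c\sim\frac{2\varepsilon}{3c(\nu^2-4)}=\frac{c^2\varepsilon}{3\mu}\sim\frac c{3\sigma^2t^2},\qquad \frac{dx}{d\tau}\sim-2(x-c).
\]
Since $Q=-x^{-1}dx/d\tau$, the proof is complete.
\end{proof}

Note that the limiting Hubble rate is $\sqrt{\phi_\infty/3}$ also for $k=1$. The smaller rate stated for this case in~\cite[Theorem 4.1]{CP} is only a lower bound.

\begin{Theorem}\label{crunch}
Let $k\in\{-1,0,1\}$ and $T:=\Tm<\infty$. There is $b>0$ such that, as $t\to T^-$,
\[
a\sim b\sqrt{T-t},\quad H\sim-\frac1{2(T-t)},\quad \rho\sim3\cP\sim\frac3{4(T-t)^2},\quad \phi\sim-\frac{6\mu}{b^3\sqrt{T-t}}.
\]
The scalar curvature $R$ satisfies $\liminf\,(T-t)R>0$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{char} and its proof, $a$ decreases to zero on some interval $[t_1,T)$, and $aE$ is bounded. On this interval~\eqref{aE} gives
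\[
\frac d{dt}\big(a(E-1)\big)=3\sigma a+\dot a(I-1)>0.
\]
Hence $aE$ converges to some $e_*>0$. Therefore $a^4\rho\to Ne_*$, while $a^4\Theta\le Na\to0$. The monotonicity of $a$ also gives
\[
a^4|\phi|\le a^4|\phi(t_1)|+3\mu Ta\to0.
\]
By the constraint, $a\dot a\to-\sqrt{Ne_*/3}=:-b^2/2$. The asymptotics of $a,H,\rho,\cP$ follow, and that of $\phi$ is obtained by integrating~\eqref{ODE}. Finally,
\[
R=6\Big(\frac{\ddot a}a+H^2+\frac k{a^2}\Big)=4\phi+\Theta.
\]
Since $I\ge1/E$, we have $\Theta\ge N/(a^3E)\sim N/(e_*a^2)$, and this term dominates $\phi$.
\end{proof}

Thus $R\to+\infty$. The opposite sign is stated in the proof of~\cite[Theorem 4.2]{CP}, owing to a slip in the trace of the energy-momentum tensor. The conclusion drawn there, that the curvature blows up, is unaffected.

\begin{Theorem}\label{scaling}
Fix $k,\sigma,F_0,a_0$ with $\pc>\phi_{\min}$, and let $\delta=\phi_0-\pc$. There are $C_\pm>0$ such that
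\[
\phi_\infty\sim C_+\delta^{2/\nu}\quad\text{as }\delta\to0^+,\qquad \Tm\sim C_-|\delta|^{-1/\nu}\quad\text{as }\delta\to0^-.
\]
The product $C_+C_-^2$ depends only on $k$ and $\sigma N$. For $k=0$ we have $\nu=\sqrt6$.
\end{Theorem}
\begin{proof}
We apply Lemma~\ref{comparison}, taking the critical solution as the first solution and the one with $\phi_0=\pc+\delta$ as the second. We drop the index $2$. Constants $C$ are independent of $\delta$.

\emph{Step 1: growth of the perturbation.} Put
\[
\ell=\tfrac34(\nu-2),\qquad \beta_\infty=\frac{3\mu}{2c^3}=\ell(\nu+2),\qquad Z=\ell|\xi|+|\eta|.
\]
Since $\xi$ and $\eta$ have the same sign,~\eqref{diff} gives
\begin{equation}\label{Z}
\frac{dZ}{d\tau}=\nu Z+(\beta-\beta_\infty)|\xi|+\frac\ell9\int_0^\tau e^{s-\tau}M\beta|\xi|\,ds .
\end{equation}
Fix a small $Z_0>0$, and let $\bar\tau\le\infty$ be the first time at which $Z=Z_0$. By~\eqref{critlim}, up to this time $X$ stays between two positive constants, $y$ is bounded, and $|\beta-\beta_\infty|\le C(e^{-\tau}+Z)$. Inequality~\eqref{negmom} gives $d(a/I)/d\tau\ge\sigma a^2/x$, so that $M(\tau,s)\le3I(s)\le Ce^{-s}$. The last term of~\eqref{Z} therefore lies between $0$ and $Ce^{-\tau}\int_0^\tau Z$.

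If $Z_0$ is small enough, we obtain first $d(\log Z)/d\tau\ge1-Ce^{-\tau}$. Hence $\bar\tau<\infty$ and $\int_0^\tau Z\le CZ(\tau)$. Inserting this in~\eqref{Z} gives $|d(\log Z)/d\tau-\nu|\le C(e^{-\tau}+Z)$, and so
\begin{equation}\label{logZ}
\Big|\log\frac{e^{-\nu\tau}Z(\tau)}{e^{-\nu\tau_1}Z(\tau_1)}\Big|\le C\big(e^{-\tau_1}+Z(\tau)\big),\qquad0\le\tau_1\le\tau\le\bar\tau .
\end{equation}
Taking $\tau_1=0$, we see that $Z(\tau)$ is comparable to $|\delta|e^{\nu\tau}$ on $[0,\bar\tau]$.

\emph{Step 2: the amplitude.} On a fixed interval $[0,\tau_1]$ we have $X\to X_1$ uniformly as $\delta\to0$. Formula~\eqref{M}, written for an arbitrary radial final value in $C_c^\infty$, shows that $f(s)\to f_1(s)$ weakly. The function $A\psi_1(s)$ in~\eqref{M} is bounded, continuous and independent of $\delta$. Thus the coefficients $M,\beta$ of~\eqref{diff} converge boundedly.

The pair $(\xi,\eta)/\delta$ solves this linear system with initial values independent of $\delta$. By Gr\"onwall's lemma it converges. Hence the two-sided limit
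\[
K(\tau_1)=\lim_{\delta\to0}\frac{e^{-\nu\tau_1}Z(\tau_1)}{|\delta|}
\]
exists. By~\eqref{logZ}, $K(\tau_1)$ tends to some $K\in(0,\infty)$ as $\tau_1\to\infty$.

Define $\tau_\delta$ by $K|\delta|e^{\nu\tau_\delta}=1$. There is $s_0<0$ such that $\tau_\delta+s_0\le\bar\tau$ for all small $\delta$. Letting $\delta\to0$ and then $\tau_1\to\infty$ in~\eqref{logZ}, we find
\begin{equation}\label{norm}
\limsup_{\delta\to0}\big|\log Z(\tau_\delta+s)-\nu s\big|\le Ce^{\nu s},\qquad s\le s_0.
\end{equation}

\emph{Step 3: the limit orbit.} Let $\delta\to0^\pm$. The functions $s\mapsto(X,y)(\tau_\delta+s)$, $s\le s_0$, are bounded and equicontinuous, and $\varepsilon(\tau_\delta+s)\to0$ locally uniformly. Every subsequential limit therefore solves~\eqref{Xy} with $\varepsilon=0$. By~\eqref{norm}, it tends to the equilibrium $(c^2,3\mu/(2c))$ as $s\to-\infty$.

This equilibrium is a saddle with eigenvalues $\pm\nu$. By~\eqref{G}, the curve
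\begin{equation}\label{unstable}
y=\tfrac32\big(x^2+k+G(x)\big)
\end{equation}
is invariant, and on it $dx/ds=G(x)/x$. It is therefore the unstable manifold. The sign of $\delta$ selects the branch $\pm(x-c)>0$, and~\eqref{norm} fixes the translation in $s$. Hence the limit $(X_\pm,y_\pm)$ is unique and depends only on $k$ and $\mu$.

To this orbit we associate the functions $a_\pm=e^s$ and $\phi_\pm=e^{-2s}y_\pm$ of the time $t=\int_{-\infty}^se^{s'}X_\pm^{-1/2}ds'$. They satisfy $a_\pm\ddot a_\pm=G(\dot a_\pm)$, and we continue them maximally.

Put $\lambda=a_0e^{\tau_\delta}=a_0(K|\delta|)^{-1/\nu}$, and rescale the solution:
\[
\hat a(t)=\lambda^{-1}a(\lambda t),\qquad\hat\phi(t)=\lambda^2\phi(\lambda t).
\]
These functions satisfy the equation for $\phi$ in~\eqref{ODE}, as well as~\eqref{acc} with its last term bounded by $N/(6\lambda\hat a)$. The first time at which $\hat a=e^{s_0}$ is $\int_{-\tau_\delta}^{s_0}e^sX(\tau_\delta+s)^{-1/2}ds$. This time, and the values of $d\hat a/dt$ and $\hat\phi$ at it, converge to the corresponding quantities for $(a_\pm,\phi_\pm)$. By continuous dependence for ordinary differential equations, $\hat a$, its first two derivatives and $\hat\phi$ converge at every later time at which $a_\pm$ exists.

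\emph{Step 4: conclusion.} On the branch $x>c$ we have $d\log a_+/dx=x/G(x)=x^{-1}+O(x^{-3})$. Hence $a_+$ is global, $a_+\to\infty$, and $\dot a_+/a_+$ has a limit $H_+>0$. By~\eqref{unstable}, $\phi_+\to3H_+^2$. On the other hand, Theorem~\ref{explicit}(i) and $\phi_\infty\ge0$ give $\Delta(t)\le\phi_\infty$ for all $t$. Therefore
\[
\hat\phi(t)-Y(0)\,\hat a(t)^{-2}\le\lambda^2\phi_\infty\le\hat\phi(t).
\]
Letting $\delta\to0^+$ and then $t\to\infty$ yields $\lambda^2\phi_\infty\to3H_+^2$.

On the branch $x<c$, for $t$ bounded away from zero, we have $\ddot a_-\le-C^{-1}/a_-$ and $a_-\le ct$. So $\dot a_-$ becomes negative. By concavity $a_-$ has a finite lifespan $T_-$, and $\dot a_-/a_-\to-\infty$ as $t\to T_-$. For fixed $t$ close to $T_-$ and small $|\delta|$, Lemma~\ref{collapse} applies at time $\lambda t$ and gives
\[
t\le\frac{\Tm}\lambda\le t+\frac{\hat a(t)}{|d\hat a/dt|}.
\]
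Letting $\delta\to0^-$ and then $t\to T_-$ yields $\Tm/\lambda\to T_-$.

The theorem follows with $C_+=3H_+^2a_0^{-2}K^{2/\nu}$ and $C_-=T_-a_0K^{-1/\nu}$, for which $C_+C_-^2=3H_+^2T_-^2$.
\end{proof}

We end with the transition from decelerated to accelerated expansion, which is the behavior of interest in cosmology. A sufficient condition for it was given in~\cite[Corollary 4.3]{CP} for $k=0,-1$. The following condition is also necessary, and holds for every $k$.

\begin{Corollary}
Let $k\in\{-1,0,1\}$ and $H_0>0$. The solution is global and has $q(t)<0$ for all large $t$ if and only if $\phi_0>\pc$. In particular, it has $q(0)>0$ and ends in a permanent phase of accelerated expansion if and only if
\[
\pc<\phi_0<\tfrac12(\rho_0+3\cP_0).
\]
\end{Corollary}
\begin{proof}
If $\phi_0>\pc$, then $q\to-2\phi_\infty<0$. If $\phi_0=\pc$, then $Q>0$ for large $t$ by Theorem~\ref{global}(ii). If $\phi_0<\pc$, the solution collapses. The upper bound on $\phi_0$ is the condition $q(0)>0$.
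\end{proof}

\end{document}
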